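# A Short Proof for Order-Preserving Renaming with Byzantine Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** In order-preserving renaming, $N$ processes replace their identifiers by names from a small range without changing their relative order. Denysyuk and Rodrigues showed that a synchronous system with up to $t$ Byzantine processes, where $N>3t$, can do this deterministically with $N+t-1$ names in $3\lceil\log t\rceil+7$ steps. We give a simpler proof of this result, based on a different algorithm. The processes approximately agree on the presence of each identifier, expressed as an integer weight. Each then computes its name from the total weight of the identifiers below its own. Votes need no validation, and the proof consists of two short lemmas and a rounding argument. The resilience, the namespace and the message bounds are retained, and the number of steps drops to at most $2\lceil\log t\rceil+6$. If $N>t^2+2t$, the same algorithm uses $N$ names and at most 5 steps.

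## I. Introduction

The renaming problem asks $N$ processes, whose distinct ids come from a large range $[1\cdots N_{max}]$, to choose distinct names from a small range $[1\cdots M]$, the *target namespace*. In the order-preserving variant, a smaller id must lead to a smaller name. If all processes held the same list of ids, each could output its rank in that list. Byzantine processes make such a list costly to obtain, since they can show different ids to different peers and lie about the ids they have seen.

Denysyuk and Rodrigues [6] avoid exact agreement on the list by running *approximate agreement* (AA) on the rank of each id. Most of their proof deals with three consequences of this choice:

- Separate AA instances may bring the ranks of two ids together. Incoming votes must therefore be tested for order and spacing.
- The test must never reject a correct process. This calls for two nested sets of ids, *timely* and *accepted*, built by a four-step exchange.
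- The spacing of the ranks must be shown to survive the filling in, sorting, trimming and averaging of votes.

In this paper we change the quantity being approximated. A rank is a sum of zeros and ones, with one term for each smaller id. We run AA on the individual terms, which we call *weights*, and add them up only at the end. The gap between the names of two correct processes then comes from the weight of a correct id. All correct processes start with the same value for that weight, and AA preserves unanimity. The AA instances can thus run independently, and none of the three difficulties arises.

### Contributions

The main theorem of [6] is stated for a particular algorithm. Its content is that order-preserving renaming has a deterministic solution for $N>3t$ with $N+t-1$ names, using $3\lceil\log t\rceil+7$ steps, $\mathcal O(N^2\log t)$ messages, and $\mathcal O(N(\log N_{max}+\log N))$ bits per message.

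Our main contribution is a short proof of this statement, in the same model, through a new algorithm that meets all of these bounds. The analysis in [6] has ten lemmas and two corollaries. Ours has two lemmas and relies on no external result. The algorithm works with integers only and takes at most $2\lceil\log t\rceil+6$ steps.

As a by-product, we obtain the constant-time result of [6] for $N>t^2+2t$, with 5 steps in place of 8.

### Paper Organization

Section II fixes the model, and Section III reviews earlier work and the ideas we take from it. Section IV contains the algorithm and the main theorem. Section V treats the constant-time case, and Section VI concludes. The two lemmas are proved in Appendix A.

## II. Model and Problem Definition

We use the model of [6]. There are $N$ processes, which communicate in synchronous steps over reliable links. Every process has $N$ links, one to each process including itself. A receiver can tell on which link a message arrived, but link labels are local and say nothing about the id of the sender.

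At most $t$ processes are *Byzantine* and may behave arbitrarily. The others are *correct*. Correct processes have distinct ids in $[1\cdots N_{max}]$, which we call *correct ids*. Initially a process knows $N$, $t$ and its own id. We assume $N>3t$ and $t\ge1$, the latter being implicit in the bound $N+t-1$. Logarithms are to base 2 unless a base is shown.

An algorithm solves order-preserving renaming with a target namespace of size $M$ if every execution satisfies:

- *Validity:* the names output by correct processes are integers between $1$ and $M$.
- *Termination:* all correct processes output a name.
- *Order-preservation:* if $p$ and $q$ are correct and $id_p<id_q$, then the name of $p$ is strictly smaller than the name of $q$.

The last condition implies that correct processes have distinct names. Renaming is *strong* when $M=N$.

## III. Related Work

Renaming goes back to Attiya et al. [2], who studied it in asynchronous systems with crashes. For synchronous systems with crashes, Chaudhuri, Herlihy and Tuttle [5] gave a strong renaming algorithm with $\mathcal O(\log N)$ steps. Okun [10] obtained order-preservation in logarithmic time by applying AA to ranks, and Alistarh et al. [1] made this approach early deciding. The use of AA for renaming is an idea we inherit from [10].

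Okun, Barak and Gafni [12] studied Byzantine renaming in the present model and gave an $\mathcal O(\log N)$-step algorithm for $N>3t$, which does not preserve order. The closest work to ours is that of Denysyuk and Rodrigues [6], which contains the only earlier proof of the theorem that we know of. We keep their division into two phases and their idea of stretching values slightly before rounding. We also keep their echo step, in the style of Bracha and Toueg [4], and the double counting that bounds the number of surviving ids. A similar count appears in Okun's work on impersonation attacks [11].

More recently, Bai et al. [3] reduced the communication cost of Byzantine renaming using shared randomness and message authentication. Their algorithm also represents a set of ids as a bit vector and derives names from ranks in it, but it has a committee run consensus on the vector.

Our voting rule is that of Dolev et al. [7], with the final division omitted, and the telescoping argument for its convergence is theirs. Omitting the division leaves correct processes with equal or adjacent integers on a growing scale. This is the viewpoint of the Proxcensus primitive of Fitzi, Liu-Zhang and Loss [9], which extends the graded consensus of Feldman and Micali [8]. What we add is the observation that applying this rule to the presence of each id, and summing afterwards, preserves order without any coordination between the instances.

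## IV. Order-Preserving Byzantine Renaming

Alg. 1 has an id selection phase of two steps, followed by an approximation phase of $R$ *voting steps*. Its constants depend only on $N$ and $t$:

- $b=\big\lfloor \frac{t(N-t)}{N-2t}\big\rfloor=t+\big\lfloor\frac{t^2}{N-2t}\big\rfloor$ will bound the number of false ids that survive selection.
- $M=N-t+b$ is the size of the namespace.
- $c$ is the largest integer such that $ct+1\le N-t$.
- $R$ is the smallest integer such that $c^R>bM$, and $K=c^R$.

Since $N-2t>t$, we have
$$b\le 2t-1,\qquad M\le N+t-1,\qquad c\ge2. \tag{1}$$

**Algorithm 1: Renaming by weights**

```
    // id selection phase
01  In Step 1
02      broadcast my_id
03      heard := set of ids received, at most one from each link
04  In Step 2
05      broadcast heard
06      foreach id x do
07          w[x] := 1 if x was reported on at least N-t links, else 0

    // approximation phase
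08  In each of Steps 3 to R+2
09      broadcast w
10      foreach id x do
11          let v(1) <= ... <= v(N) be the N weights received for x
12          w[x] := v(t+1) + v(2t+1) + ... + v(ct+1)

    // after Step R+2
13  S := sum of w[x] over all x < my_id
14  return 1 + floor( S / (K-b) )
```

A broadcast goes out on all $N$ links. The integer array $w$ is stored and sent as the list of its nonzero entries. A missing or ill-formed message is read as an empty list. Hence every link supplies exactly one weight for every id in Line 11, with 0 as the default, and ids that no message mentions need no processing.

### A. Id Selection Phase

Each process announces its id and then reports the ids it has heard. An id reported on at least $N-t$ links gets weight 1, and every other id gets weight 0. Correct processes may disagree about ids introduced by Byzantine processes. The phase only has to keep the number of such ids small.

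### B. Approximation Phase

A voting step replaces the weight of each id by a sum of $c$ of the received values. The scale of the weights grows by a factor of $c$, while the disagreement on each id stays at most 1. After $R$ steps a correct id weighs $K$, and the total disagreement over all ids is at most $b$.

The sums $S$ of two correct processes are therefore at least $K-b$ apart, which explains the divisor in Line 14. The condition $K>bM$ ensures that dividing by $K-b$ instead of $K$ creates no extra name.

### C. Correctness

Fix an execution. Let $A$ be the set of ids that have weight 1 at one or more correct processes at the end of Step 2. The first lemma describes the outcome of id selection. Both lemmas are proved in Appendix A.

**Lemma IV.1.** *At the end of Step 2, every correct id has weight 1 at every correct process. Moreover, $|A|\le M$, and at most $b$ ids in $A$ are not correct.*

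The second lemma is the invariant of the approximation phase. It concerns one id at a time.

**Lemma IV.2.** *For every id $x$ and every $0\le r\le R$, after $r$ voting steps the weights of $x$ at the correct processes lie in $[0,c^r]$ and differ by at most 1. They all equal $c^r$ if $x$ is correct, and they all equal 0 if $x\notin A$.*

The main theorem now follows by summation.

**Theorem IV.3.** *For $N>3t$, Alg. 1 solves order-preserving renaming with a target namespace of size $M\le N+t-1$, in at most $2\lceil\log t\rceil+6$ steps.*

*Proof.* For a correct process $p$, let $w_p$ be its final array of weights and let $S_p=\sum_{x<id_p}w_p[x]$. Note that $K-b>0$, because $K>bM$.

**Validity.** The set $A$ contains $id_p$ and at most $M-1$ other ids, by Lemma IV.1. Lemma IV.2 then gives
$$0\le S_p\le (M-1)K<M(K-b),$$
where the last inequality is equivalent to $K>bM$. So $1+\lfloor S_p/(K-b)\rfloor$ lies between $1$ and $M$.

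**Termination.** Every correct process returns after $R+2$ steps. The maximality of $c$ gives $N\le(c+2)t$, so by (1),
$$bM<2t\cdot(c+3)t\le c^4t^2 .$$
Therefore
$$R+2\le 2\lceil\log_c t\rceil+6\le 2\lceil\log t\rceil+6. \tag{2}$$

**Order-preservation.** Let $p$ and $q$ be correct, with $id_p<id_q$. By Lemma IV.2, the arrays $w_p$ and $w_q$ can differ only on ids in $A$ that are not correct, and by at most 1 on each. By Lemma IV.1, there are at most $b$ such ids. Since weights are nonnegative and $w_q[id_p]=K$,
$$S_q\;\ge\;w_q[id_p]+\sum_{x<id_p}w_q[x]\;\ge\;K+S_p-b .$$
Thus $S_q/(K-b)\ge S_p/(K-b)+1$, and the name of $q$ exceeds that of $p$. ∎

### D. Complexity Analysis

By (2), the algorithm takes fewer than the $3\lceil\log t\rceil+7$ steps of [6]. Correct processes send at most $N^2$ messages per step. The total is $\mathcal O(N^2\log t)$, or $\mathcal O(N^2)$ when $t=1$.

A message from a correct process lists at most $N$ ids in Step 2. In a voting step it lists at most $|A|\le N+t-1$ ids with their weights. The minimality of $R$ gives $K\le c\,bM<2N^3$, so a weight occupies $\mathcal O(\log N)$ bits. Messages therefore have $\mathcal O(N(\log N_{max}+\log N))$ bits.

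## V. Constant Time Renaming

When faults are few, $b$ is small and $c$ is large. The constant-time result of [6] then follows by evaluating the constants, with no change to the algorithm.

**Theorem V.1.** *If $N>t^2+2t$, Alg. 1 solves strong order-preserving renaming in at most 5 steps.*

*Proof.* The hypothesis implies $N>3t$. Since $t^2<N-2t$, we have $b=t$ and $M=N$. Since $(t+1)t+1\le N-t$, we have $c\ge t+1$. Using $N\le(c+2)t$,
$$bM=tN\le(c+2)t^2\le(c+2)(c-1)^2=c^3-3c+2<c^3 .$$
Hence $R\le3$, and the claim follows from Theorem IV.3. ∎

With the namespace $N+t-1$, constant time extends to $N\ge t^{1+\varepsilon}$ for any fixed $\varepsilon>0$, still assuming $N>3t$. Indeed, $c^2\ge c+2\ge N/t\ge t^\varepsilon$, so (2) bounds the number of steps by $2\lceil2/\varepsilon\rceil+6$.

## VI. Conclusions

We have reproved the theorem of Denysyuk and Rodrigues with the same resilience, namespace and message bounds, and with fewer steps. The simplification comes from reversing two operations. Their algorithm sums first, to form ranks, and must then protect the order of those ranks during approximate agreement. Alg. 1 sums last, so the order of the names follows from unanimity on the correct ids.

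## References

[1] D. Alistarh, H. Attiya, R. Guerraoui, and C. Travers. Early deciding synchronous renaming in $O(\log f)$ rounds or less. In *SIROCCO*, 2012.

[2] H. Attiya, A. Bar-Noy, D. Dolev, D. Peleg, and R. Reischuk. Renaming in an asynchronous environment. *J. ACM*, 37(3):524–548, 1990.

[3] S. Bai, X. Fu, Y. Wang, Y. Wang, and C. Zheng. Robust and scalable renaming with subquadratic bits. arXiv:2504.21382, 2025.

[4] G. Bracha and S. Toueg. Asynchronous consensus and broadcast protocols. *J. ACM*, 32(4), 1985.

[5] S. Chaudhuri, M. Herlihy, and M. R. Tuttle. Wait-free implementations in message-passing systems. *Theoretical Computer Science*, 220(1), 1999.

[6] O. Denysyuk and L. Rodrigues. Order-preserving renaming in synchronous systems with Byzantine faults. arXiv:1205.0477, 2012.

[7] D. Dolev, N. A. Lynch, S. S. Pinter, E. W. Stark, and W. E. Weihl. Reaching approximate agreement in the presence of faults. *J. ACM*, 33(3), 1986.

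[8] P. Feldman and S. Micali. Optimal algorithms for Byzantine agreement. In *STOC*, 1988.

[9] M. Fitzi, C.-D. Liu-Zhang, and J. Loss. A new way to achieve round-efficient Byzantine agreement. In *PODC*, 2021.

[10] M. Okun. Strong order-preserving renaming in the synchronous message passing model. *Theoretical Computer Science*, 411, 2010.

[11] M. Okun. On the power of impersonation attacks. arXiv:1007.1086, 2010.

[12] M. Okun, A. Barak, and E. Gafni. Renaming in synchronous message passing systems with Byzantine failures. *Distributed Computing*, 20(6):403–413, 2008.

## Appendix A

Fix a set $G$ of exactly $N-t$ correct processes. Every correct process, whether or not it belongs to $G$, has $N-t$ links to members of $G$ and $t$ other links.

*Proof of Lemma IV.1.* A correct id is heard by all of $G$ in Step 1 and reported by all of $G$ in Step 2. It therefore gets weight 1 at every correct process.

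Call an id *foreign* if it is not the id of a member of $G$. In Step 1, each member of $G$ hears at most $t$ foreign ids, one on each of its $t$ other links. So in Step 2, the members of $G$ together report foreign ids at most $t(N-t)$ times.

An id in $A$ was reported to some correct process on at least $N-t$ links, hence by at least $N-2t$ members of $G$. It follows that $A$ contains at most $\lfloor t(N-t)/(N-2t)\rfloor=b$ foreign ids. The remaining ids in $A$ are the $N-t$ ids of $G$, which are correct. Thus $|A|\le N-t+b=M$, and at most $b$ ids in $A$ are not correct. ∎

*Proof of Lemma IV.2.* We use induction on $r$. For $r=0$ all weights are 0 or 1, and the claim follows from Lemma IV.1 and the definition of $A$.

Assume the claim for some $r<R$, and let $u_1\le\dots\le u_{N-t}$ be the weights of $x$ held by the members of $G$ after $r$ voting steps. In the next step, a correct process receives these $N-t$ values and $t$ others. Let $v_1\le\dots\le v_N$ be its sorted list. For $1\le i\le c$ we have $it+1\le N-t$, and
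$$u_{(i-1)t+1}\;\le\;v_{it+1}\;\le\;u_{it+1}.$$
The left inequality holds because at most $(i-1)t+t=it$ received values are strictly below $u_{(i-1)t+1}$. The right one holds because at least $it+1$ received values are at most $u_{it+1}$.

Summing over $i$ shows that the new weight of $x$ lies in the interval
$$\big[\,u_1+u_{t+1}+\dots+u_{(c-1)t+1},\;\; u_{t+1}+u_{2t+1}+\dots+u_{ct+1}\,\big].$$
This interval is the same for all correct processes, and its length is $u_{ct+1}-u_1\le1$. Each endpoint is a sum of $c$ of the values $u_j$, so the interval lies in $[0,c^{r+1}]$. If $x$ is correct, every $u_j$ equals $c^r$ and both endpoints equal $c^{r+1}$. If $x\notin A$, every $u_j$ equals 0 and so do both endpoints. ∎
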